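\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}

\def\A{{\mathbb A}}
\def\D{{\mathbb D}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\dd{\mathrm{d}}
\def\isom{\simeq}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
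\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Recovering a singularity from the formal neighborhood of one arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,x)$ be an isolated terminal hypersurface singularity in characteristic $0$ which has a weighted tangent cone with rational singularities, for example any Gorenstein terminal threefold singularity. We prove that the Drinfeld--Grinberg--Kazhdan model of any one non-degenerate arc of sufficiently high order determines $(X,x)$ among all normal isolated hypersurface singularities of at most the same dimension. The proof recovers the infinitesimal neighborhoods of the constant arc from an ultraproduct of finite formal models.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a variety over an algebraically closed field $k$ of characteristic $0$, and let $\alpha$ be a $k$-rational arc on $X$ which is \emph{non-degenerate}, that is, not contained in $\Sing X$. Grinberg and Kazhdan \cite{GK00} and Drinfeld \cite{Dri02} showed that the formal neighborhood of $\alpha$ in the arc space splits as
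\[
    (X_\infty,\alpha) \isom (Z,z) \times \D^\infty ,
\]
where $Z$ is of finite type and $\D^\infty$ is a countable product of formal disks. The factor $(Z,z)$ is called a \emph{finite formal model} of $\alpha$. Removing its smooth factors leaves the \emph{minimal formal model}, which is unique up to isomorphism \cite{BS19}.

The basic problem is to find out what these models know about $X$. By a theorem of Bourqui and Sebag \cite{BS17}, they detect whether the branch of $X$ containing $\alpha$ is smooth. Their embedding codimension is bounded by the order of the Jacobian ideal \cite{CdFD22}, and Chiu \cite{Chi25} proved that it is generically constant on maximal divisorial sets. They have been studied in detail for curves and for toric varieties, see \cite{BS17c,BMCS22}. In \cite{Chi25} the general problem is described as wide open.

We show that for a large class of singularities the models know everything, and that one arc is enough. The \emph{order} of an arc $\alpha$ centered at $x$ is $\ord_\alpha(\fm_x)$. We say that a hypersurface singularity has a \emph{rational weighted tangent cone} if, for some coordinates and positive weights, the initial form of its equation defines a variety with rational singularities.

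\begin{introtheorem}\label{intro:main}
Let $(X,x)$ be an isolated terminal hypersurface singularity with a rational weighted tangent cone. There is an integer $q$ with the following property. Let $\alpha$ be any non-degenerate arc centered at $x$ of order at least $q$. Let $(Y,y)$ be any normal isolated hypersurface singularity with $\dim Y \leq \dim X$, and let $\beta$ be any non-degenerate arc centered at $y$. If $\alpha$ and $\beta$ have isomorphic minimal formal models, then
\[
    \widehat{\cO}_{X,x} \isom \widehat{\cO}_{Y,y}.
\]
\end{introtheorem}

The hypotheses on $X$ hold for all Gorenstein terminal threefold singularities. In every dimension they hold for the isolated terminal singularities which are semi-quasi-homogeneous, or convenient and Newton non-degenerate (Proposition~\ref{p:examples}). If $\nu$ is a divisorial valuation centered at $x$, then the theorem applies to every non-degenerate $k$-rational arc in the maximal divisorial set $C_{q\nu}(X)$. Within our class no condition on dimensions is needed.

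\begin{introtheorem}\label{intro:complete}
Two isolated terminal hypersurface singularities with rational weighted tangent cones are formally isomorphic if and only if their non-degenerate arcs have the same sets of minimal formal models. If they are not formally isomorphic, then the minimal formal models which they share have bounded embedding dimension.
\end{introtheorem}

There are two difficulties. The first is that $(X,x)$ cannot be found inside $(X_\infty,\alpha)$ by taking a section of the evaluation map, whose differential has rank at most $\dim X$. A section does exist at the constant arc, but that arc has no finite formal model \cite{CdFD22,CH23}. We connect the two situations by a limit.

\begin{introtheorem}\label{intro:limit}
Let $(X,x)$ be as in Theorem~\ref{intro:main}, and let $(\cO,\fm)$ be the local ring of $X_\infty$ at the constant arc at $x$. For each $q\geq 1$ let $\alpha_q$ be a non-degenerate arc centered at $x$ of order at least $q$. Then there are finite formal models $\Spf B_q$ of the $\alpha_q$ and a prime $\fp$ of their ultraproduct $B^*$, with residue field $K$, such that
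\[
    B^*_\fp/\fp^i B^*_\fp \isom K \otimes_k \cO/\fm^i \qquad \text{for all } i \geq 1.
\]
\end{introtheorem}

This is proved in Section~\ref{s:models}. As in \cite{Chi25}, we treat a variant of Drinfeld's model as a scheme and study it at points other than the given arc. The geometric input is the description of rational and terminal singularities by jet schemes \cite{Mus01,EMY03}. The idea that an ultraproduct isolates the relations of bounded complexity is taken from the work of Erman, Sam and Snowden on Stillman's conjecture \cite{ESS19}.

The second difficulty is that an abstract isomorphism of models need not respect the evaluation map or the parameter of the arcs. In Section~\ref{s:application} we recover enough of this structure from the module of first order deformations of the model.

We do not settle the problem for all singularities, and our bound $q$ is not effective. The paper ends with an example of two non-isomorphic curve singularities all of whose finite formal models agree.

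\section{Preliminaries}

Throughout, $k$ is algebraically closed of characteristic $0$, and arcs are $k$-rational unless other coefficients are specified. For a $k$-point $z$ of a scheme $Z$ we write $(Z,z) = \Spf \widehat{\cO}_{Z,z}$.

\subsection{Formal models and jets}

A \emph{test ring} is a local $k$-algebra $A$ with residue field $k$ and nilpotent maximal ideal. Formal neighborhoods are determined by their points with values in test rings. In particular, $(X_\infty,\alpha)$ depends only on the formal germ of $X$ at $\alpha(0)$ and on the arc.

Let $f \in A[[t]]$ have a reduction of order $e<\infty$. Then $f$ is invertible in $A((t))$. By Weierstrass preparation it is a unit multiple of a unique monic polynomial $Q$ reducing to $t^e$, its \emph{Weierstrass polynomial}, and $A[t]/(Q) = A[[t]]/(Q)$.

The cancellation theorem \cite[Theorem 3.1]{BS19} shows that every finite formal model of an arc is the product of the minimal one with finitely many formal disks. We also use the following two results.

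\begin{theorem}[{\cite[Theorem 1.6]{BS17}}]\label{t:smooth}
If a non-degenerate arc $\alpha$ on a normal variety $X$ has a smooth finite formal model, then $X$ is smooth at $\alpha(0)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.3]{Mus01}, \cite[Theorem 3.3 and its proof]{EMY03}}]\label{t:jets}
Let $X$ be an irreducible hypersurface of dimension $n$ in affine space and let $m\geq 1$. The set of $k[t]/(t^m)$-points of $X$ centered in $\Sing X$ has dimension at most $nm-1$ if $X$ has rational singularities, and at most $nm-2$ if $X$ has terminal singularities.
\end{theorem}

\subsection{Weighted tangent cones}\label{ss:cones}

\begin{definition}
A hypersurface singularity has a \emph{rational weighted tangent cone} if it has an equation $F \in k[[x_1,\ldots,x_N]]$ and there are positive integer weights $w=(w_1,\ldots,w_N)$ such that the part $F_w$ of lowest weighted degree defines a variety $X_w \subset \A^N$ with rational singularities. We write $d$ for the weighted degree of $F_w$, and $|w| = \sum_a w_a$.
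\end{definition}

\begin{proposition}\label{p:examples}
An isolated terminal hypersurface singularity $X = V(F)$ has a rational weighted tangent cone in each of the following cases:
\begin{enumerate}
    \item $\dim X = 3$;
    \item $F$ is semi-quasi-homogeneous;
    \item $F$ is convenient and Newton non-degenerate.
\end{enumerate}
\end{proposition}

\begin{proof}
By Reid's theorem \cite{Rei83}, the Gorenstein terminal threefold singularities are the isolated singularities with an equation $f(x_1,x_2,x_3)+x_4g$, where $f$ is a weighted homogeneous Du Val equation. If $w_4$ is large then $F_w=f$, which proves (1).

The pair $(\A^N,X)$ is purely log terminal near the origin by inversion of adjunction \cite[Theorem 5.50]{KM98}. Hence $|w|>d$ for all weights $w$. If $F_w$ has an isolated singularity, this inequality says that it is rational \cite{Wat83}. This proves (2).

For (3), let $w$ be the normal vector of a facet of the Newton polyhedron which meets the diagonal. This facet is compact since $F$ is convenient, and it contains $\frac{d}{|w|}(1,\ldots,1)$. So for every nonzero vector $v$ of nonnegative weights, the $v$-order of $F_w$ is less than $|v|$. By non-degeneracy, $(\A^N,X_w)$ has a toric log resolution on which the strict transform of $X_w$ is smooth. Thus this pair is purely log terminal, and $X_w$ has rational singularities.
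\end{proof}

An isolated hypersurface singularity is finitely determined \cite[Theorem 3]{BGM12}. We may therefore truncate its equation and add a general form of high degree, without changing the germ or a given initial form. By Bertini's theorem, in dimension at least $2$ we obtain an irreducible polynomial whose zero set is singular only at the origin. \emph{We always choose equations of this kind.}

\subsection{Higher derivatives of an equation}\label{ss:derivatives}

Let
\[
    S = k[x_a^{(i)} \mid 1 \leq a \leq N,\ i \geq 0]
\]
be the coordinate ring of $(\A^N)_\infty$, and let $\fa$ be the ideal generated by all variables. For $f \in k[x]$ let $f^{(i)} \in S$ be the coefficient of $t^i$ in $f(\sum_i x^{(i)}t^i)$. It is homogeneous of degree $i$ for the grading by upper indices.

Let $F \in k[x]$ have an isolated singularity of multiplicity $m \geq 2$ at the origin, and write $\fm=(x_1,\ldots,x_N)$. Fix an integer $r>m$ such that
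\begin{equation}\label{eq:r}
    \fm^{r-1} \subset (F)+\fm\cdot(\nabla F) \quad \text{in } k[[x]],
\end{equation}
and such that every series congruent to $F$ modulo $\fm^r$ defines an isomorphic germ.

The next proposition is how we will eventually recognize $F$. Its first part is an instance of the relation between strength and singular loci used in \cite{AH20}. The device of restricting derivations to constant arcs, used in the second part, appears in \cite{CH23}.

\begin{proposition}\label{p:identity}
Let $L \supset k$ be a field and let $\fn=(\fa,s) \subset (L\otimes_k S)[s]$. Let $G \in L[y_1,\ldots,y_{N'}]$ have order at least $2$, where $N' \leq N$. Suppose that $h_1,\ldots,h_{N'} \in \fn$ and
\begin{equation}\label{eq:identity}
    G(h) \equiv \sum_{i \geq 0} \lambda_i F^{(i)} \mod \fn^r,
\end{equation}
where the sum is finite and not all constant terms $\lambda_i(0)$ vanish. Let $p$ be the largest index with $\lambda_p(0) \neq 0$.
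\begin{enumerate}
    \item We have $p \leq p_0$ for an integer $p_0$ depending only on $F$.
    \item If the $h_b$ are linearly independent in $\fn/\fn^2$, then $N'=N$, and after a change of coordinates $G$ is a unit multiple of $F$ modulo $\fm^r$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in the power series ring in a sufficiently large finite set of the variables. Let $f_a$ be the part of degree $m-1$ of $\partial_aF$. Recall that $\partial F^{(i)}/\partial x_a^{(j)} = (\partial_aF)^{(i-j)}$, which is $0$ if $j>i$.

(1) Choose $a$ with $f_a \neq 0$. The derivatives of $G(h)$ lie in the ideal $(h)$. Differentiate \eqref{eq:identity} by $x_a^{(j)}$ and take the part of degree $m-1$. This shows that $\sum_i \lambda_i(0) f_a^{(i-j)}$ lies in the ideal generated by the homogeneous components of the $h_b$ of degree less than $m$. Taking $j=p,p-1,\ldots,0$, we see that $f_a^{(0)},\ldots,f_a^{(p)}$ lie in this proper ideal, which has at most $N(m-1)$ generators. On the other hand, they generate an ideal of height at least $(p+1)\operatorname{lct}(f_a)$ by \cite[Corollary 0.2]{Mus02}. This bounds $p$.

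(2) Let $\eta$ be a tangent vector at the origin which is killed by all $\dd h_b$. Since the $h_b$ are part of a coordinate system, $\eta$ extends to a derivation $\xi$ with $\xi(h)=0$. Applying $\xi$ to \eqref{eq:identity} gives
\begin{equation}\label{eq:xi}
    \sum_{i,j,a} \lambda_i\, (\partial_aF)^{(i-j)}\, \xi(x_a^{(j)}) \in (F^{(i)} \mid i \geq 0) + \fn^{r-1}.
\end{equation}
Restrict this to constant arcs, that is, set $s=0$ and $x^{(i)}=0$ for $i \geq 1$. We obtain $\sum_a \zeta_a \partial_aF \in (F)+\fm^{r-1}$, where $\zeta_a$ is the restriction of $\sum_i \lambda_i \xi(x_a^{(i)})$. By \eqref{eq:r} we can change the $\zeta_a$ by elements of $\fm$ so that $\sum_a\zeta_a\partial_a$ becomes a derivation of $L[[x]]/(F)$. Such a derivation vanishes at the origin, since otherwise Zariski's lemma would split a smooth factor off an isolated singularity. So $\eta$ is killed by the $N$ independent covectors
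\[
    \omega_a = \sum_i \lambda_i(0)\, \dd x_a^{(i)} .
\]
Hence these lie in the span of the $\dd h_b$. It follows that $N'=N$ and that the two spans are equal.

Now take the part of \eqref{eq:xi} of degree $m-1$ in which the upper indices add up to $p$. It reads $\lambda_p(0)\sum_a \eta(x_a^{(0)}) f_a^{(p)}=0$, so that $\sum_a \eta(x_a^{(0)}) f_a=0$. If $p \geq 1$, the conditions $\omega_a(\eta)=0$ leave the values $\eta(x_a^{(0)})$ arbitrary, which is a contradiction. Thus $p=0$. The restriction of $h$ to constant arcs is therefore a change of coordinates, and the restriction of \eqref{eq:identity} is the required congruence.
\end{proof}

\subsection{Ultraproducts}

We fix a nonprincipal ultrafilter on the positive integers. A statement holds for \emph{almost all} $q$ if it holds on a set in the ultrafilter. The ultraproduct $E^*$ of rings or modules $E_q$ is their product modulo equality for almost all $q$. This operation is exact, and it preserves fields and reduced rings.

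If $E_q$ is generated over $R_q$ by a fixed finite number of elements, then $E^*$ is generated over $R^*$ by the corresponding elements. Likewise $(J_qE_q)^*=J^*E^*$ for arbitrary modules $E_q$ if the ideals $J_q$ have a fixed finite number of generators. We usually drop the index $q$.

\section{On finite formal models of arcs of high order}\label{s:models}

\subsection{A scheme of approximate arcs}\label{ss:scheme}

We need a version of Drinfeld's model \cite{Dri02} whose first equations are those of the arc space. Let $X=V(F) \subset \A^N$ be a hypersurface and let $\delta$ be one of the partial derivatives of $F$. Fix integers $r \geq 3$, $j \geq 0$ and $e \geq 1$, and put $M=j+re$.

Let $W$ be the scheme of pairs $(\gamma,Q)$, where $\gamma$ is an $N$-tuple of polynomials in $t$ of degree less than $M$, and $Q$ is a monic polynomial of degree $e$ such that
\[
    \delta(\gamma) = QU \quad \text{with $U$ invertible modulo } t^jQ .
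\]
By Hensel's lemma, $(\gamma,Q) \mapsto \gamma$ is an \'etale map $W \to \A^{NM}$. Division with remainder gives
\begin{equation}\label{eq:division}
    F(\gamma) = g + t^jQ^rv, \qquad g = g_0+g_1t+\cdots+g_{M-1}t^{M-1}.
\end{equation}
Let $Z=Z(j,e) \subset W$ be the subscheme defined by $g_0,\ldots,g_{M-1}$. We denote the coefficients of $\gamma$ by $x_a^{(i)}$, so that
\begin{equation}\label{eq:first}
    g_i = F^{(i)} \quad \text{for } i<j.
\end{equation}

\begin{lemma}\label{l:model}
Let $\gamma_0 \in k[[t]]^N$ satisfy $\ord_t\delta(\gamma_0)=e$ and $F(\gamma_0) \equiv 0 \bmod t^M$. Let $z \in Z$ be the point $(\gamma_0 \bmod t^M,t^e)$. Then $(Z,z)$ is a finite formal model of a non-degenerate arc $\alpha$ with $\alpha(0)=\gamma_0(0)$. If $F(\gamma_0)=0$, then $\alpha=\gamma_0$.
\end{lemma}

\begin{proof}
For a test ring $A$, let $\cN(A)$ be the set of deformations $\gamma \in A[[t]]^N$ of $\gamma_0$ for which $t^j\delta(\gamma)^r$ divides $F(\gamma)$. As $\delta(\gamma)$ is not a unit, changing $\gamma$ by a multiple of $\delta(\gamma)^2$ only multiplies $\delta(\gamma)$ by a unit. In particular, it does not change the Weierstrass polynomial $Q$ of $\delta(\gamma)$. So Weierstrass division $\gamma=\bar\gamma+t^jQ^r\xi$ defines an isomorphism
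\[
    \cN \isom (Z,z) \times \D^\infty, \qquad \gamma \mapsto ((\bar\gamma,Q),\xi).
\]

Let $\mathbf e$ be the coordinate vector with $\delta = \nabla F\cdot \mathbf e$. If $F(\gamma)=t^j\delta(\gamma)^rv$, then Taylor expansion gives
\[
    F(\gamma+t^j\delta(\gamma)^{r-1}y\,\mathbf e) = t^j\delta(\gamma)^r\big(v+y+\delta(\gamma)\Theta(y)\big)
\]
with $\Theta \in A[[t]][y]$, because $2(r-1)>r$. By Hensel's lemma this vanishes for exactly one $y \in A[[t]]$. Hence $\gamma$ can be written uniquely as $\gamma^+ + t^j\delta(\gamma^+)^{r-1}y^+\mathbf e$ with $F(\gamma^+)=0$. For $\gamma=\gamma_0$ this defines an arc $\alpha$ and a series $y_0^+$. Conversely, arbitrary deformations of the arc $\alpha$ and of $y_0^+$ give an element of $\cN(A)$. Thus $\cN \isom (X_\infty,\alpha) \times \D^\infty$. The latter is isomorphic to $(X_\infty,\alpha)$ by the Drinfeld--Grinberg--Kazhdan theorem.
\end{proof}

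At a point of $Z$ with values in a ring $\Lambda$, we regard tangent vectors to $W$ as elements $\eta \in (\Lambda[t]/(t^jQ^r))^N$, and $\dd g(\eta)$ as an element of $\Lambda[t]/(t^jQ^r)$.

\begin{lemma}\label{l:differential}
We have $\dd g(\eta) \equiv \nabla F(\gamma)\cdot\eta$ modulo $t^jQ^{r-1}$, with equality if $Q$ divides $\eta$. If $E$ is a $\Lambda[t]$-module of tangent vectors containing all multiples of $t^jQ$, then $\dd g(E)=\nabla F(\gamma)\cdot E$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:division} and $\delta(\gamma)=QU$ gives
\[
    \dd g(\eta) = \nabla F(\gamma)\cdot\eta - rt^jQ^{r-1}v\,\dd Q(\eta), \qquad U\,\dd Q(\eta) \equiv \nabla\delta(\gamma)\cdot\eta \mod Q .
\]
Since $\dd Q(\eta)$ has degree less than $e$, the first assertion follows. Taking for $\eta$ the multiples of $t^jQ^{r-2}\mathbf e$ shows that both $\dd g(E)$ and $\nabla F(\gamma)\cdot E$ contain all multiples of $t^jQ^{r-1}$. This gives the second assertion.
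\end{proof}

\begin{lemma}\label{l:regular}
Suppose that $X$ is normal and $j=0$. If $\widehat{\cO}_{Z,z}$ is reduced, then $g_0,\ldots,g_{M-1}$ is a regular sequence in $\widehat{\cO}_{W,z}$.
\end{lemma}

\begin{proof}
Each component of $Z$ through $z$ contains a closed point $(\gamma,Q)$ at which $Z$ is smooth. Write $Q=\prod_\tau(t-\tau)^{\mu_\tau}$. Over a test ring, a deformation of $Q$ factors accordingly as $\prod_\tau Q_\tau$. By the Chinese remainder theorem, a deformation of $\gamma$ is then the same as the collection of its remainders modulo the $Q_\tau^r$. After translating each $\tau$ to $0$, this identifies the germ of $Z$ at $(\gamma,Q)$ with a product of germs of the schemes $Z(0,\mu_\tau)$.

All factors are smooth. So $X$ is smooth at each $\gamma(\tau)$, by Lemma~\ref{l:model} and Theorem~\ref{t:smooth}. By Lemma~\ref{l:differential}, $\dd g$ is surjective at $(\gamma,Q)$. Hence every component of $Z$ through $z$ has codimension $M$ in $W$.
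\end{proof}

\subsection{Subschemes of prescribed order}\label{ss:strata}

From now on $X=V(F)$ is as in Theorem~\ref{intro:main}, of dimension $n=N-1$, with $w$ and $d$ as in Section~\ref{ss:cones} and $r$ as in Section~\ref{ss:derivatives}. For $l \geq 0$ put
\[
    \fa_l = (x_a^{(i)} \mid i<lw_a) \subset S .
\]
These ideals are finitely generated, their union is $\fa$, and $F^{(i)} \in \fa_l$ for $i<ld$. Let $W_l \subset W$ and $Z_l \subset Z$ be the subschemes defined by $\fa_l$. The scheme $W_l$ is smooth.

\begin{proposition}\label{p:strata}
Assume that $j>2l\max(d,w_1,\ldots,w_N)$.
\begin{enumerate}
    \item The scheme $Z_l$ is reduced, and it is a complete intersection in $W_l$ with equations $g_{ld},\ldots,g_{M-1}$.
    \item For $l \geq 1$ there is an integer $c_l$ with $l \leq c_l<ld$, depending only on $F$, $w$ and $l$, such that at every generic point of $Z_l$ we have the equality of ideals
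    \[
        (t^jQ^r,\nabla F(\gamma)) = (t^{c_l}).
    \]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:first}, the listed equations define $Z_l$. So every component of $Z_l$ has dimension at least $\Delta=nM-l|w|+ld$.

Stratify $Z_l$ by the multiplicities in $Q=t^{\mu_0}\prod_{i\geq1}(t-\tau_i)^{\mu_i}$, where the $\tau_i$ are distinct and nonzero, and put $M_0=j+r\mu_0$. A point of a stratum is determined by the roots $\tau_i$, the jet $\gamma \bmod t^{M_0}$, and the jets $\gamma \bmod (t-\tau_i)^{r\mu_i}$.

The jet at $\tau_i$ is a jet of $X$ centered on the proper subvariety $V(\delta)$. Those with smooth center depend on at most $nr\mu_i-1$ parameters. Since $X$ is terminal, those with singular center depend on at most $nr\mu_i-2$ parameters, by Theorem~\ref{t:jets}. Counting $\tau_i$ as well, we get at most $nr\mu_i$ parameters, and fewer if $\gamma(\tau_i)$ is the singular point.

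For the jet at $0$, write $\gamma_a=t^{lw_a}y_a$ and
\[
    \widetilde F(t,y) = t^{-ld}F(t^{lw_1}y_1,\ldots,t^{lw_N}y_N).
\]
The hypersurface $V=\{\widetilde F(0,y)=0\}$ is $X_w$ if $l \geq 1$, and $X$ if $l=0$. In both cases it is irreducible with rational singularities. The condition on the jet is $\widetilde F(t,y) \equiv 0 \bmod t^{M_1}$, where $M_1=M_0-ld$. The solutions for which $y(0)$ is a smooth point of $V$ form an irreducible set of codimension $M_1$.

We claim that the solutions with $y(0) \in \Sing V$ have larger codimension. Let $\Sigma$ be a component of the set of these solutions in $(k[t]/(t^{M_1}))^N$. The closure of
\[
    \{(s,y(st)) \mid s \neq 0,\ y \in \Sigma\}
\]
is irreducible of dimension $\dim\Sigma+1$, and it meets the hyperplane $s=0$. Its points $(s,y')$ satisfy $\widetilde F(st,y')\equiv0$ and $y'(0) \in \Sing V$. So its intersection with that hyperplane consists of jets of $V$ with singular center. Theorem~\ref{t:jets} gives $\dim\Sigma<nM_1$, as claimed. Therefore the jet at $0$ depends on at most $nM_0-l|w|+ld$ parameters, and on fewer if $y(0) \in \Sing V$.

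The bounds add up to $\Delta$, so $Z_l$ is a complete intersection. Moreover, at a general point of any component, $y(0)$ is smooth on $V$ and all $\gamma(\tau_i)$ are smooth on $X$. Each component also dominates the irreducible set of jets at $0$ described above.

At such a general point, $\nabla_y\widetilde F(t,y)$ does not vanish at any root of $tQ$. Apply Lemma~\ref{l:differential} to the tangent space of $W_l$, which consists of the $\eta$ with $t^{lw_a} \mid \eta_a$. Its image under $\dd g$ is $(t^{ld})/(t^jQ^r)$, of dimension $M-ld$. So $Z_l$ is generically smooth. Being Cohen--Macaulay, it is reduced.

At the same points, the ideal in (2) is generated by $t^c$, where $c=\ord_t\nabla F(\gamma)$. We have $c \geq l$ because $\nabla F(0)=0$. We have $c<ld$ because $t^{lw_a}\partial_aF(\gamma)=t^{ld}\partial_a\widetilde F(t,y)$. Hence $c$ depends only on $y \bmod t^{ld}$. This truncation is a general solution of $\widetilde F \equiv 0 \bmod t^{ld}$ with smooth center, and the variety of such solutions is irreducible and independent of $j$, $e$ and $\delta$. This proves (2).
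\end{proof}

\subsection{Passing to the limit}\label{ss:limit}

For each $q \geq 1$ let $\alpha_q$ be a non-degenerate arc through the origin of order at least $q$. Choose a partial derivative $\delta$ which does not vanish on $\alpha_q$, and form $Z \subset W$ with $j=q$ and $e=\ord_{\alpha_q}\delta$. Let $z$ be the point given by $\alpha_q$. Let $P_q$ be a power series ring over $\widehat{\cO}_{W,z}$ in any finite number of additional variables, and put
\[
    B_q = P_q/(g_0,\ldots,g_{M-1}).
\]
By Lemma~\ref{l:model}, $\Spf B_q$ is a finite formal model of $\alpha_q$. From here on we suppress $q$ and write $B_{(l)}=B/\fa_lB$. For fixed $l$, Proposition~\ref{p:strata} applies for almost all $q$. Its conclusions pass to completions, so $B$ and $B_{(l)}$ are reduced.

The coefficients of $\gamma$ make $P^*$ an $S$-algebra. The ideal $\fa$ maps into the maximal ideal, and $F^{(i)}$ maps to $g_i$ for every $i$. The ring
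\[
    B^*/\fa B^* = \varinjlim_l B_{(l)}^*
\]
is nonzero and reduced. We fix one of its minimal primes and let $K$ be the localization there. It is a field containing $k^*$.

For $c \geq 0$ put
\[
    S_c = S/(F^{(i)} \mid i \geq c), \qquad C = P/(g_c,\ldots,g_{M-1}).
\]
Then $C^*$ is an $S_c$-algebra with $C^*/\fa C^*=B^*/\fa B^*$. Let $D$ be the localization of $C^*$ at the chosen prime. Its maximal ideal is $\fa D$ and its residue field is $K$. The case $c=0$ of the following statement is Theorem~\ref{intro:limit}.

\begin{theorem}\label{t:limit}
For all $c \geq 0$ and $r' \geq 1$ there is an isomorphism of $k^*\otimes_k S$-algebras
\[
    K \otimes_k S_c/\fa^{r'} \isom D/\fa^{r'}D
\]
inducing the identity on $K$.
\end{theorem}

\begin{proof}
Fix $l$ with $ld \geq c$, and let $x$ run over the variables generating $\fa_l$. We first determine the linear relations between them in $C$. Such a relation lifts to an identity
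\[
    \sum_x b_x x = \sum_{i \geq c}\lambda_ig_i
\]
in $P$. Modulo $\fa_l$, the $g_i$ with $i<ld$ vanish, and the others form a regular sequence by Proposition~\ref{p:strata}. After changing the $\lambda_i$ by Koszul relations, we may thus assume that $\lambda_i \in \fa_lP$ for $i \geq ld$. These terms can be moved to the left without changing the images of the $b_x$ in $C$.

Since the variables $x$ form a regular sequence in $P$, it follows that their relations in $C$ are generated by the Koszul relations and by the relations which express $F^{(c)},\ldots,F^{(ld-1)}$ as elements of $\fa_l$. This is a finite list of relations, it is independent of $q$, and it holds in $S_c$. So the same list generates the relations in $C^*$, and $\fa_lS_c \otimes_{S_c} C^* \to C^*$ is injective.

Taking the union over $l$ and localizing, we get $\fa S_c\otimes_{S_c} D \isom \fa D$. Put $S'=S_c/\fa^{r'}$ and $D'=D/\fa^{r'}D$. Then $\fa S'\otimes_{S'}D' \isom \fa D'$, that is, $\Tor_1^{S'}(D',k)=0$.

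As $K$ is formally smooth over $k^*$, the ring $D'$ has a coefficient field containing $k^*$. This gives a map $K\otimes_k S' \to D'$ which is an isomorphism modulo the nilpotent ideal $\fa$. The map is therefore surjective. By the vanishing of $\Tor_1$ its kernel $J$ satisfies $J=\fa J$, so $J=0$.
\end{proof}

\section{Application to the isomorphism problem}\label{s:application}

We keep the notation of Section~\ref{ss:limit}. Suppose that for each $q$ we are given a normal isolated hypersurface singularity $Y_q=V(H_q) \subset \A^{N'}$ with $N' \leq N$, and a non-degenerate arc $\beta_q$ through its singular point, with the same minimal formal model as $\alpha_q$. The number $N'$ is the same for almost all $q$. Our aim is to show that $(Y_q,0) \isom (X,0)$ for almost all $q$.

\subsection{Comparing the two presentations}

Apply Section~\ref{ss:scheme} to $\beta_q$, with $j=0$ and the same $r$. We write $u$ for the parameter and mark the resulting objects with a prime. After adding variables on both sides, we have two presentations
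\[
    B = P/I = P'/I'
\]
of the same ring. The ideals $I=(g_i)$ and $I'=(g'_i)$ are generated by regular sequences. For $I$ this is Proposition~\ref{p:strata} with $l=0$. For $I'$ it follows from Lemma~\ref{l:regular}, since $B$ is reduced.

Choose a lift $P' \to P$ of the identity of $B$, and use it to regard $\gamma'$, $Q'$ and $g'$ as having coefficients in $P$. Since $I'$ maps into $I$, there are $\psi_i \in P[u]$ with
\begin{equation}\label{eq:compare}
    H(\gamma') \equiv g' = \sum_{i<M}\psi_i(u)\,g_i \mod Q'^r .
\end{equation}

The cokernel $T^1$ of $\Der_k(P,B) \to \Hom_B(I/I^2,B)$ does not depend on the presentation, and any lift induces the identification. Indeed, two lifts differ by a derivation modulo the square of the ideal. Computing $T^1$ from both presentations with Lemma~\ref{l:differential}, we obtain an isomorphism of $B$-modules
\begin{equation}\label{eq:T1}
    B[t]/(t^qQ^r,\nabla F(\gamma)) \xrightarrow{\ \sim\ } T \coloneqq B[u]/(Q'^r,\nabla H(\gamma')), \qquad t^i \mapsto \psi_i \quad (i<M).
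\end{equation}
It need not be a ring homomorphism. Note that $Q'=0$ in $T$, because one partial derivative of $H$ evaluates on $\gamma'$ to $Q'U'$.

\begin{lemma}\label{l:chi}
For each $l \geq 1$ and almost all $q$ there is a monic polynomial $\chi_l \in B_{(l)}[u]$ of degree $c_l$ with the following properties.
\begin{enumerate}
    \item The quotient of $T\otimes B_{(l)}$ by its $B_{(l)}$-torsion is $B_{(l)}[u]/(\chi_l)$, and it has the basis $\psi_0,\ldots,\psi_{c_l-1}$.
    \item In $B_{(l)}[u]$, the polynomial $\chi_l$ divides $Q'$, all $\partial_bH(\gamma')$ and all $(\gamma'_b)^{c_l}$.
    \item In $B_{(l+1)}[u]$, it divides $\chi_{l+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{p:strata}, over the reduced ring $B_{(l)}$ the left side of \eqref{eq:T1} surjects onto $B_{(l)}[t]/(t^{c_l})$, and this is an isomorphism at the generic points. So $T\otimes B_{(l)}$ modulo torsion is free with the stated basis. It is also a quotient ring of $B_{(l)}[u]$. By the Cayley--Hamilton theorem and a comparison of ranks, it is $B_{(l)}[u]/(\chi_l)$, where $\chi_l$ is the characteristic polynomial of $u$.

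This gives (1) and the first two claims of (2). Both $H(\gamma')$ and $\nabla H(\gamma')$ vanish in $T$, and the origin is the only singular point of $V(H)$. So $\gamma'_b$ is nilpotent in $T$. In a free algebra of rank $c_l$ over a reduced ring, the $c_l$-th power of a nilpotent element vanishes. This proves (2). Finally, $B_{(l+1)}[u]/(\chi_l)$ is a torsion-free quotient of $T\otimes B_{(l+1)}$, which gives (3).
\end{proof}

Let $L$ be an algebraic closure of $K$. As its degree does not depend on $q$, the polynomial $\chi_l$ has an image in $L[u]$, which we also call $\chi_l$. Let $\tau \in L$ be one of its roots. For $f \in P[u]^*$ we define $f(\tau) \in L$ by first reducing modulo $\fa_l$ and $\chi_l$. We think of $\tau$ as a value of the parameter at which $\gamma'$ meets the singular point, and we now expand \eqref{eq:compare} around it.

Put $\fn=(\fa,s)$ and
\[
    R = (L\otimes_k S_{c_l})[s]/\fn^r .
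\]
Theorem~\ref{t:limit} gives a homomorphism $P^* \to R$ which sends $g_i$ to $F^{(i)}$ and kills the whole ultraproduct of the ideals $(g_{c_l},\ldots,g_{M-1})$. Lift $\chi_l$ to a monic $\chi \in P[u]$. Under $u \mapsto \tau+s$ it maps into $\fn$, so we obtain a homomorphism
\[
    \sigma \colon P[u]^* \to (P[u]/(\chi^r))^* = P^*[u]/(\chi^r) \to R .
\]
It kills $\sum_{i \geq c_l}\psi_ig_i$. By Lemma~\ref{l:chi}(2) it maps $Q'$ and the $\gamma'_b$ into $\fn$.

Let $h_b \in (L\otimes_k S)[s]$ be a lift of $\sigma(\gamma'_b)$. Let $G \in k^*[y]$ be the ultraproduct of the truncations of the $H_q$ below degree $r$. Applying $\sigma$ to \eqref{eq:compare} gives a congruence with finitely many terms,
\begin{equation}\label{eq:limit-identity}
    G(h) \equiv \sum_{i \geq 0}\lambda_iF^{(i)} \mod \fn^r, \qquad \lambda_i(0)=\psi_i(\tau) \ \text{ for } i<c_l .
\end{equation}
By Lemma~\ref{l:chi}(1), not all $\psi_i(\tau)$ with $i<c_l$ vanish. So we are in the situation of Proposition~\ref{p:identity}. It remains to choose $\tau$ such that the $h_b$ are independent in $\fn/\fn^2$.

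\subsection{Choosing the center}

\begin{lemma}\label{l:root}
There is $\tau \in L$ whose multiplicity as a root of $\chi_l$ tends to infinity with $l$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:identity}(1) and \eqref{eq:limit-identity}, every root $\tau$ of $\chi_l$ satisfies $\psi_i(\tau)=0$ for $p_0<i<c_l$. The evaluations at the distinct roots are linearly independent forms on $L[u]/(\chi_l)$, and the $\psi_i$ with $i<c_l$ are a basis of this space. So $\chi_l$ has at most $p_0+1$ distinct roots. The lemma follows, since $\chi_l$ divides $\chi_{l+1}$ and $\deg\chi_l=c_l \geq l$.
\end{proof}

\begin{proposition}\label{p:independent}
Let $\tau$ be as in Lemma~\ref{l:root}, and fix $l$ with $\chi_l(\tau)=0$. Then $h_1,\ldots,h_{N'}$ are linearly independent in $\fn/\fn^2$.
\end{proposition}

The computation with differentials below is a finite analogue of the description of differentials on arc spaces in \cite{dFD20}.

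\begin{proof}
Let $\Omega$ be the module of continuous differentials of $B$ over $k$, and put $\Omega_L=\Omega^*\otimes_{B^*}L$. Differentiate $\gamma'_b$ coefficientwise, reduce modulo $\chi$ and evaluate at $\tau$. This gives elements $\dd\gamma'_b(\tau) \in \Omega_L$.

The derivation $P^* \to \Omega_L$ induces a derivation of $D/\fa^rD \isom K\otimes_k S_{c_l}/\fa^r$. Since $L/K$ is separable algebraic, it extends to a derivation $R \to \Omega_L$ with $\dd(\tau+s)=0$. This derivation kills $\fn^2$ and sends $h_b$ to $\dd\gamma'_b(\tau)$. It is therefore enough to prove that the $\dd\gamma'_b(\tau)$ are linearly independent over $L$.

For $l' \geq l$, put $\Lambda=B_{(l')}$ and consider the map
\[
    \theta_{l'} \colon \Hom_\Lambda\big((\Lambda[u]/(\chi_l))^{N'},\Lambda\big) \to \Omega\otimes\Lambda, \qquad \kappa \mapsto \kappa(\dd\gamma').
\]
Let $\kappa$ be in its kernel. By the presentation $B=P'/I'$, there is a linear form $\mu$ on $\Lambda[u]/(Q'^r)$ with $\kappa(\eta)=\mu(\dd g'(\eta))$ for all $\eta$. If $Q'$ divides $\eta$, then so does $\chi_l$, and Lemma~\ref{l:differential} gives $\mu(\nabla H(\gamma')\cdot\eta)=0$. Hence $\mu$ kills all multiples of $Q'^2$. Using Lemma~\ref{l:differential} again, we get
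\begin{equation}\label{eq:kappa}
    \kappa(\eta) = \mu(\nabla H(\gamma')\cdot\eta) \quad \text{for all } \eta .
\end{equation}
It follows that the form $f \mapsto \mu(\chi_lf)$ factors through $T\otimes\Lambda$. It kills the torsion of this module, so it kills the multiples of $\chi_{l'}$. Thus $\mu$ is a form on $\Lambda[u]/(\chi_l\chi_{l'})$, a free module whose rank does not depend on $q$.

Now take the ultraproduct, pass to the limit over $l'$, localize to $K$ and extend scalars to $L$. All these operations are exact. We obtain a map
\[
    \theta \colon \Hom_L\big((L[u]/(\chi_l))^{N'},L\big) \to \Omega_L
\]
whose kernel is spanned by forms as in \eqref{eq:kappa}, with $\mu$ a form on $L[u]/(\chi_l\chi_{l'})$ for some $l'$. By Lemma~\ref{l:chi}(2), the image of $\nabla H(\gamma')$ in this Artinian ring is divisible by $\chi_{l''}$ for every $l'' \geq l'$. By the choice of $\tau$, it is zero in the local factor at $\tau$. So every form in $\ker\theta$ vanishes on the factor at $\tau$ of $(L[u]/(\chi_l))^{N'}$.

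For $v \in L^{N'}$, the element $\sum_bv_b\,\dd\gamma'_b(\tau)$ is the image under $\theta$ of the form $\eta \mapsto \sum_bv_b\eta_b(\tau)$. This form vanishes on the factor at $\tau$ only if $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
Suppose that no $q$ has the stated property. Then there are $\alpha_q$, $Y_q$ and $\beta_q$ as above with $(Y_q,0) \not\isom (X,0)$ for all $q$. By Proposition~\ref{p:independent}, we may apply Proposition~\ref{p:identity}(2) to \eqref{eq:limit-identity}. So $N'=N$, and over $L$ the polynomial $G$ lies in the orbit of $F$ under the group of coordinate changes and units modulo $\fm^r$.

This orbit is a locally closed subvariety of the space of polynomials of degree less than $r$, and it is defined over $k$. The coefficients of $G$ lie in $k^*$ and satisfy its finitely many defining conditions. Hence the truncation of $H_q$ lies in the orbit for almost all $q$. By the choice of $r$ we get $(Y_q,0) \isom (X,0)$ for these $q$, a contradiction.
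\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:complete}]
Isomorphic germs have the same models. Let $X$ and $Y$ be non-isomorphic, with $\dim Y \leq \dim X$, and let $q$ be as in Theorem~\ref{intro:main}. Non-degenerate arcs on $X$ of order at least $q$ exist, as one sees by substituting $t^q$ for $t$, and their minimal formal models do not occur for $Y$.

A shared model therefore comes from an arc on $X$ of order less than $q$. By \eqref{eq:r}, some partial derivative of $F$ has order $e<rq$ along this arc. By Lemma~\ref{l:model} with $j=0$, the model has embedding dimension at most $Nre<Nr^2q$.
\end{proof}

\subsection{On the hypotheses}

Some restriction on $Y$ is necessary in Theorem~\ref{intro:main}. As in Drinfeld's example \cite{Dri02}, an arbitrary germ $\{f_1(z)=\cdots=f_p(z)=0\}$ is a finite formal model of the arc $(u,v,z)=(t,0,0)$ on the scheme $\{uv_i=f_i(z) \text{ for all } i\}$.

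The assumptions that $X$ is terminal and has a rational weighted tangent cone enter only through Proposition~\ref{p:strata}. That proposition fails for canonical singularities: on $uv=z^2$ the arc above has the non-reduced model $\Spf k[z]/(z^2)$. For curves, even the collection of all models can fail to determine the singularity.

\begin{proposition}
Let $X=\Spec k[s^3,s^7+s^8]$ and $Y=\Spec k[s^3,s^7+s^8,s^{11}]$. The germs of $X$ and $Y$ at $s=0$ are analytically irreducible and not isomorphic. The natural map $Y \to X$ induces a bijection between the non-degenerate arcs through these points, and isomorphisms between their formal neighborhoods.
\end{proposition}

\begin{proof}
The value semigroup of $X$ is generated by $3$ and $7$, so it does not contain $11$. Hence the germs are not isomorphic. The non-degenerate arcs through either point correspond to the nonconstant arcs through the origin of the common normalization.

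Put $x=s^3$, $y=s^7+s^8$ and $z=s^{11}$. Then
\[
    \dd z = \tfrac{11}{3}\,(3x\,\dd y-7y\,\dd x).
\]
A deformation of a non-degenerate arc on $X$ over a test ring $A$ extends uniquely to a homomorphism $k(s) \to A((t))$. By the displayed identity, the derivative of the image of $z$ lies in $A[[t]]$. In characteristic $0$ the image of $z$ then lies in $A[[t]]$ itself. So the deformation lifts uniquely to $Y$.
\end{proof}

This construction uses the failure of normality, which leaves the following question.

\begin{question}
Is every normal isolated singularity determined by the minimal formal models of its non-degenerate arcs?
\end{question}

\end{document}
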